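\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\tdinv}{\mathsf{tdinv}}
\newcommand{\cdinv}{\mathsf{cdinv}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\LRD}{\mathsf{LRD}}
\newcommand{\LLT}{\mathsf{LLT}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\EN}{\mathsf{EN}}
\newcommand{\EE}{\mathsf{EE}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
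\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Theta operators of any slope]{Rising stars: a rise-decorated rational shuffle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every positive rational slope a family of Theta operators, which in slope $1$ includes the usual operators $\Theta_{e_k}$. We prove that their action on $e_{m,n}$, and on its compositional refinement, gives the $q,t$-generating function of rectangular Dyck paths with decorated rises. As in the rise Delta theorem, the decorations lower the area and leave the dinv unchanged. The operator may be indexed by any symmetric function, and the result is Schur positive whenever the index is monomial positive. The formula extends to paths with both decorated rises and decorated falls.
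\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Haiman \cite{Hai02}, the diagonal coinvariants of the symmetric group have bigraded Frobenius characteristic $\nabla e_n$. The \emph{shuffle theorem} writes this symmetric function as a sum over labeled Dyck paths, weighted by two statistics called area and dinv. It was predicted in \cite{HHLRU05}, refined according to the returns of the path to the diagonal in \cite{HMZ12}, and proved in this \emph{compositional} form by Carlsson and Mellit \cite{CM18}.

One way to generalize the theorem is to replace the square by an $m\times n$ rectangle. Then $\nabla e_n$ becomes a symmetric function $e_{m,n}$ that comes from the elliptic Hall algebra \cite{GN15,BGSX16}. The resulting \emph{compositional rational shuffle theorem} is due to Mellit \cite{Mel21}; see also \cite{BHMPS23a}.

Another way is to decorate the paths, as in the Delta conjecture of Haglund, Remmel, and Wilson \cite{HRW18}. In its rise version, $k$ rises are marked and their rows are left out of the area, while the dinv does not see the marks. On the algebraic side, the marks are inserted by the Theta operator $\Theta_{e_k}$ of \cite{DIV21}. This is the content of the \emph{compositional Delta theorem} of D'Adderio and Mellit \cite{DM22}; another proof of the rise version is in \cite{BHMPS23b}. For the square, the picture has recently been completed by the proof of the valley version and of the Theta conjecture \cite{DIIP26,II26,BGLQZ26}.

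It has been harder to combine the two directions. Iraci, Pagaria, Paolini, and Vanden Wyngaerd \cite{IPPV23} proposed a rise-decorated model for $\Theta_{e_k}e_{m,n}$, but only at $q=1$. Iraci, Pagaria, and Paolini \cite{IPP25} then proved a $q,t$-formula for rectangular paths with decorated \emph{falls}. It uses a new dinv, and a skewing operator in the spirit of \cite{GGG25} takes the place of the Theta operator. Related formulas for paths that may cross the diagonal were proved by Qiu and Zhang \cite{QZ26}.

We show that the rise Delta theorem extends to all rectangles, with the ordinary rational dinv, if the Theta operator is given the same slope as the diagonal. For coprime $a,b>0$ and a symmetric function $f$, we define an operator $\Theta_f^{a,b}$ (Definition~\ref{def:theta}), with $\Theta^{1,1}_{e_k}=\Theta_{e_k}$. Each decoration enlarges the rectangle by $a\times b$. Below, $\Phi_{a,b}$ is the rational analog of $\nabla$, so that $e_{da,db}=\Phi_{a,b}(e_d)$.

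\begin{theorem}[Rise-decorated rational shuffle theorem]\label{thm:main}
Let $a,b>0$ be coprime, let $\alpha$ be a composition of $d>0$, and let $f$ be a homogeneous symmetric function of degree $k$. Then
\[
\Theta^{a,b}_f\,\Phi_{a,b}(C_\alpha)
=\sum_{\substack{(\pi,r)\in\LRD((d+k)a,\,(d+k)b)^{\uparrow k}\\ \comp(\pi,r)=\alpha}}
\langle f,h_r\rangle\, q^{\dinv(\pi)}t^{\area(\pi,r)}x^\pi .
\]
\end{theorem}

Here $r$ records the number of decorations on each rise. For $f=e_k$, the coefficient $\langle f,h_r\rangle$ is $1$ if the decorations lie on distinct rises, and $0$ otherwise. If moreover $a=b=1$, the statement is the compositional Delta theorem. For $k=0$ it is Mellit's theorem, which we use in the proof. Summing over $\alpha$ gives a formula for $\Theta_f^{a,b}e_{da,db}$.

The new decorations can be used together with decorated falls. The case $k=0$ of the next result is the main theorem of \cite{IPP25}.

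\begin{theorem}[Doubly decorated rational shuffle theorem]\label{thm:double}
Let $a,b,d,f,k$ be as above. Set $(m,n)=d(a,b)$ and $(m',n')=(d+k)(a,b)$. For every $j\in\N$,
\[
s^\perp_{(m'-1)^j}\,\Theta_f^{a,b+ja}\,e_{m,n+jm}
=\sum_{(\pi,r)\in\LRD(m'+j,\,n'+j)^{\uparrow k}_{\ast j}}
\langle f,h_r\rangle\, q^{\dinv(\pi)}t^{\area(\pi,r)}x^\pi .
\]
\end{theorem}

We do not give a formula for the classical operator $\Theta_{e_k}$ applied to $e_{m,n}$, which is the form in which the question is asked in \cite{IPPV23,IPP25}. Away from the square, both our operator and our decorations differ from theirs.

The proof follows Mellit's idea of sweeping a braid on a punctured torus \cite{Mel21}. We run the sweep in the double affine Hecke algebra \cite{Che05,MS21}, whose relation with the elliptic Hall algebra was found in \cite{SV11}. The new step is to insert a central element built from loops parallel to the diagonal. This element is unaffected by the sweep, except when a strand crosses the puncture, and there it produces the decorations.

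Sections~\ref{sec:sf} and~\ref{sec:comb} contain the algebraic and the combinatorial definitions. Section~\ref{sec:braids} sets up the braids and proves the recursions of the sweep. In Section~\ref{sec:dinv} we solve these recursions in terms of decorated paths, and in Section~\ref{sec:proof} we deduce the two theorems. Section~\ref{sec:links} discusses consequences and related work.

\section{Symmetric functions}\label{sec:sf}

Let $\Lambda$ be the algebra of symmetric functions over $\mathbb{Q}(q,t)$, with the notation of \cite{Mac95}. We write $\langle\,,\rangle$ for the Hall scalar product and $f^\perp$ for the adjoint of multiplication by $f$. Square brackets denote plethystic substitution. Set $M\coloneqq(1-q)(1-t)$ and $\Exp[X]\coloneqq\sum_{k\ge0}h_k[X]$.

\begin{definition}[\cite{HMZ12}]
For $i\ge1$ and $F\in\Lambda$, let $\mathbf{C}_iF$ be the coefficient of $z^i$ in
\[
(-1/q)^{i-1}\,F\!\left[X-\frac{1-1/q}{z}\right]\Exp[zX].
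\]
For a composition $\alpha=(\alpha_1,\dots,\alpha_p)$, set $C_\alpha\coloneqq\mathbf{C}_{\alpha_1}\cdots\mathbf{C}_{\alpha_p}(1)$.
\end{definition}

The $C_\alpha$ with $\alpha\vDash d$ span the symmetric functions of degree $d$, and their sum is $e_d$ \cite{HMZ12}.

For coprime $a,b>0$, the elliptic Hall algebra provides an algebra homomorphism $F\mapsto F[-MX^{a,b}]$ from $\Lambda$ to the linear operators on $\Lambda$. We normalize it as in \cite{BHMPS23a}, and set
\[
\Phi_{a,b}(F)\coloneqq F[-MX^{a,b}](1),\qquad e_{da,db}\coloneqq\Phi_{a,b}(e_d).
\]
The map $\Phi_{a,b}$ multiplies degrees by $b$ and commutes with the exchange of $q$ and $t$. We have $\Phi_{a,1}=\nabla^a$.

Let $Y$ be a second alphabet. All series in $Y$ are formal, and are treated one degree at a time.

\begin{definition}\label{def:theta}
Let $E\coloneqq\sum_{k\ge0}(-1)^kh_k[XY/M]$, and let $\bE\coloneqq E[-MX^{a,b}]$, where the symmetric functions in $Y$ are regarded as scalars. For $f\in\Lambda$, the \emph{Theta operator of slope $b/a$} is
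\[
\Theta^{a,b}_fG\coloneqq\left\langle\frac{\bE(G)}{\bE(1)},\,f[Y]\right\rangle_Y .
\]
\end{definition}

The quotient exists because $\bE(1)$ has constant term $1$. Since $F\mapsto F[-MX^{a,b}]$ is multiplicative,
\begin{equation}\label{eq:quotient}
\Theta^{a,b}_f\,\Phi_{a,b}(F)=\left\langle\frac{\Phi_{a,b}(EF)}{\Phi_{a,b}(E)},\,f[Y]\right\rangle_Y .
\end{equation}
Pairing with $\sum_kz^ke_k[Y]$ is a ring homomorphism, so in particular
\[
\sum_{k\ge0}z^k\,\Theta^{a,b}_{e_k}\Phi_{a,b}(F)
=\frac{\sum_k(-z)^k\,\Phi_{a,b}\bigl(e_k[X/M]\,F\bigr)}{\sum_k(-z)^k\,\Phi_{a,b}\bigl(e_k[X/M]\bigr)} .
\]

\section{Combinatorial definitions}\label{sec:comb}

From now on $a,b>0$ are coprime, and the size $(m,n)$ of a path is a multiple of $(a,b)$.

\subsection{Rectangular Dyck paths}

The \emph{level} of a point $(x,y)$ is $ay-bx$. Two lattice points have the same level exactly when they differ by a multiple of $(a,b)$.

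A \emph{rectangular Dyck path} of size $m\times n$ goes from $(0,0)$ to $(m,n)$ by unit North and East steps, and never reaches a negative level. We order its steps along the path. For a step $i$, let $v_i$ be $1/a$ times the smaller of the levels of its two endpoints. The \emph{vertical area word} is the sequence of the $v_i$ over the horizontal steps. The \emph{area} is the sum of $\lfloor v_i\rfloor$ over these steps, that is, the number of whole squares between the path and the diagonal.

\subsection{Decorated paths}

\begin{definition}\label{def:rise}
A \emph{rise} is a pair $\sigma=(\ell,I)$ with the following properties: $\ell\ge1$ is an integer, $I$ is a maximal interval of positions of the vertical area word on which $av_i\ge\ell$, and $\#I\ge a$. We call $\ell(\sigma)\coloneqq\ell$ its \emph{height}. We write $(\ell',I')\succeq(\ell,I)$ if $\ell'\ge\ell$ and $I'\subseteq I$.
\end{definition}

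\begin{definition}\label{def:decoration}
A \emph{rise-decoration} of a path $\pi$ is a function $r$ from its rises to $\N$ such that
\begin{equation}\label{eq:admissible}
a\sum_{\sigma'\succeq\sigma}r(\sigma')\le\#I\qquad\text{for every rise }\sigma=(\ell,I).
\end{equation}
We set
\[
|r|\coloneqq\sum_\sigma r(\sigma),\qquad h_r\coloneqq\prod_\sigma h_{r(\sigma)},\qquad
\area(\pi,r)\coloneqq\area(\pi)-\sum_\sigma\ell(\sigma)\,r(\sigma).
\]
The returns to the diagonal cut $\pi$ into pieces, of widths $\beta_1a,\dots,\beta_pa$ starting from the origin. The $i$-th part of the composition $\comp(\pi,r)$ is $\beta_i$ minus the sum of $r$ over the rises of the $i$-th piece.
\end{definition}

The parts of $\comp(\pi,r)$ are positive, by \eqref{eq:admissible} for $\ell=1$.

\begin{remark}\label{rmk:chords}
For $\ell\ge1$, let $L_\ell$ be the line of level $\ell-\frac12$. A \emph{chord} of height $\ell$ is a maximal segment of $L_\ell$ lying below the path. It joins a vertical step to a later horizontal step. The horizontal steps strictly between these two form a maximal interval $I$, possibly empty, on which $av_i\ge\ell$. The width of the chord lies strictly between $\#I$ and $\#I+1$. Thus the rises are the chords that are longer than the vector $(a,b)$. Condition \eqref{eq:admissible} says that a chord keeps a positive length when it is shortened by $(a,b)$ once for each decoration on it or above it.
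\end{remark}

\begin{remark}\label{rmk:square}
If $a=b=1$, a rise of height $\ell$ corresponds to a vertical step $i$ with $v_i=\ell$ that follows another vertical step. At most $\#I$ rises are $\succeq(\ell,I)$, so \eqref{eq:admissible} holds for every $r$ with values in $\{0,1\}$. For such $r$ we recover the decorations, the area, and the composition of the Delta theorem.
\end{remark}

\subsection{Labeled paths}

A \emph{labeling} $w$ assigns a positive integer $w_i$ to each vertical step, increasing strictly up each column. We write $x^\pi=x^w\coloneqq\prod_ix_{w_i}$. Let $\LRD(m,n)$ be the set of labeled paths. Let $\LRD(m,n)^{\uparrow k}$ be the set of pairs $(\pi,r)$ with $\pi\in\LRD(m,n)$ and $r$ a rise-decoration with $|r|=k$.

We use the usual rational dinv, in the form given in \cite{HS15,IPP25}.

\begin{definition}
A vertical step $i$ \emph{attacks} a vertical step $j$ if $(v_i,i)<(v_j,j)<(v_i+1,i)$ lexicographically. Let $\tdinv(\pi,w)$ be the number of such pairs with $w_i<w_j$. Among the pairs formed by a vertical step $i$ and an earlier horizontal step $j$, let
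\[
D_+\coloneqq\{(i,j)\mid v_i<v_j\le v_i+1-\tfrac ba\},\qquad
D_-\coloneqq\{(i,j)\mid v_j\le v_i<v_j+\tfrac ba-1\}.
\]
Set $\cdinv\coloneqq\#D_+-\#D_-$ and $\dinv\coloneqq\tdinv+\cdinv$.
\end{definition}

For an unlabeled path, $\LLT_\pi\coloneqq\sum_wq^{\tdinv(\pi,w)}x^w$ is an LLT polynomial. It is symmetric and Schur positive \cite{HHLRU05,GH07}.

For example, let $(a,b)=(2,1)$ and $d=k=1$. For the path $NENEEE$, the numbers $av_i$ are $(1,2,1,0)$, the area is $1$, and there is one rise, of height $1$. For $NNEEEE$ they are $(3,2,1,0)$, the area is $2$, and the rises have heights $1$ and $2$. The remaining path has no rise. Theorem~\ref{thm:main} then reads
\[
\Theta^{2,1}_{e_1}e_1=\frac{e_1^2-\nabla^2e_1^2}{M}=(s_2+qs_{11})+(t+1)s_{11}.
\]

\section{Braid arguments}\label{sec:braids}

Fix $N\ge1$, and set $X_N\coloneqq x_1+\dots+x_N$ and $u\coloneqq q^{-1/2}$.

\subsection{Braids on the torus}

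Let $s_i$ exchange $x_i$ and $x_{i+1}$. On Laurent polynomials in $x_1,\dots,x_N$, define
\[
T_ig\coloneqq u\,s_ig+(u-u^{-1})\,x_{i+1}\frac{g-s_ig}{x_{i+1}-x_i},\qquad
\varpi g\coloneqq g(tx_N,x_1,\dots,x_{N-1}).
\]
Then $T_i1=u$ and $\varpi1=1$. The $T_i$ satisfy the braid relations, $T_i$ commutes with $x_j$ for $j\ne i,i+1$, and
\begin{gather}
T_i=T_i^{-1}+(u-u^{-1}),\qquad T_ix_iT_i=x_{i+1},\label{eq:hecke}\\
\varpi T_{i+1}=T_i\varpi,\qquad\varpi^2T_1=T_{N-1}\varpi^2,\qquad
\varpi x_{i+1}=x_i\varpi,\qquad\varpi x_1=t\,x_N\varpi.\label{eq:rotation}
\end{gather}

Let $\delta\coloneqq\frac1{2(a+b)}$. The circles $x=-\delta$ and $y=\delta$ on the torus $\mathbb{R}^2/\Z^2$ are the \emph{vertical cut} and the \emph{horizontal cut}. They meet at the \emph{puncture}, whose level is $\frac12$ modulo $1$. A configuration of $N$ points is \emph{generic} if it avoids the cuts and has distinct abscissas. We then number its points from left to right in the square bounded by the cuts.

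A \emph{braid} is a motion of $N$ distinct points that avoids the puncture, and starts and ends at generic configurations. To a braid $\beta$ in general position we attach an operator $[\beta]$. It is the product of the following factors, later events being written on the left:
\begin{itemize}
\item $T_i$ when point $i+1$ overtakes point $i$ leftwards passing below it, and $T_i^{-1}$ if it passes above;
\item $x_i$ when point $i$ crosses the horizontal cut downwards, and $x_i^{-1}$ if upwards;
\item $\varpi$ when a point crosses the vertical cut leftwards, and $\varpi^{-1}$ if rightwards.
\end{itemize}
The next lemma is the topological description of the double affine Hecke algebra (cf.\ \cite{Che05,MS21}).

\begin{lemma}\label{lem:functor}
The operator $[\beta]$ depends only on the homotopy class of $\beta$. Suppose that $\beta'$ is obtained from $\beta$ by pushing a strand that runs South-West across the puncture, from its lower right to its upper left. Then $[\beta]=t[\beta']$.
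\end{lemma}

\begin{proof}
A generic homotopy changes the list of events in five ways. Two inverse events may cancel. Two events that involve different points may be interchanged. Three points may have the same abscissa. Finally, two points may have the same abscissa while one of them is on the horizontal cut, or while both are on the vertical cut. The second case is covered by the commutation relations, including the first and third relations in \eqref{eq:rotation}. The last three cases are covered by the braid relations, by $T_ix_iT_i=x_{i+1}$, and by $\varpi^2T_1=T_{N-1}\varpi^2$, respectively. The two ways of passing the puncture give $\varpi x_1$ and $x_N\varpi$.
\end{proof}

\subsection{Loops parallel to the diagonal}

Removing the circle of level $\frac12$ from the torus leaves an annulus $\mathcal{A}$, on which we take levels in $(-\frac12,\frac12)$. Call a braid in $\mathcal{A}$ \emph{parallel} if its points have distinct levels at all times. By convexity, a parallel braid is determined up to homotopy by the endpoints of the lifts of its strands to the plane.

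Let $P$ be a generic configuration in $\mathcal{A}$ with distinct levels. Each point can travel once around its level circle in the direction $-(a,b)$. This gives a family $W(P)$ of $N$ commuting operators. Fix very small numbers $0<\xi_1<\dots<\xi_N$, let $O$ be the configuration of the points $(\xi_c,0)$, and write $W(O)=(W_1,\dots,W_N)$.

\begin{lemma}\label{lem:central}
For every polynomial $g$, we have $T_i\,g(W)1=(T_ig)(W)1$. If $g$ is symmetric, and $\beta$ is a braid in $\mathcal{A}$ between configurations $P$ and $P'$ with distinct levels, then $[\beta]\,g(W(P))=g(W(P'))\,[\beta]$.
\end{lemma}

\begin{proof}
The loop of point $i+1$ passes below point $i$ as it leaves. The loop of point $i$ passes above point $i+1$ as it returns. Otherwise the two loops agree, so $W_{i+1}T_i^{-1}=T_iW_i$. Also, $T_i$ commutes with $W_j$ for $j\ne i,i+1$. Hence the $W_i$ commute with the $T_i$ in the same way as the $x_i$ do. This proves the first claim, and shows that $T_i$ commutes with $g(W)$ when $g$ is symmetric.

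The second claim is clear for parallel braids. Since $P$ and $P'$ are joined to $O$ by parallel braids, we may assume that $P=P'=O$. The braid group of the annulus is generated by the half twists and the loop of the first point, and $g(W)$ commutes with the corresponding operators.
\end{proof}

Set $\kappa\coloneqq(-1)^bu^{(N-1)a}$ and $\tau(w)\coloneqq\Exp[-wY/(1-t)]$, a power series in $w$ that satisfies
\begin{equation}\label{eq:tau}
\tau(tw)=\tau(w)\sum_{r\ge0}h_r[Y]\,w^r.
\end{equation}
Let $\bG\coloneqq\prod_c\tau(W_c/\kappa)$. For a generic configuration $P$ in $\mathcal{A}$, let $\bG_P$ be the conjugate of $\bG$ by any braid in $\mathcal{A}$ from $O$ to $P$. By Lemma~\ref{lem:central} it does not depend on the braid, and it is given by the same formula in $W(P)$ when the levels are distinct. For a braid $\beta$ in $\mathcal{A}$ from $P$ to $P'$, we define
\begin{equation}\label{eq:bracket}
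\langle\beta\rangle\coloneqq[\beta]\,\bG_P\,1=\bG_{P'}\,[\beta]\,1 .
\end{equation}
Suppose that $\beta=\beta_1\beta'\beta_0$ in $\mathcal{A}$, where the initial part $\beta_0$ avoids the horizontal cut. Then $[\beta_0]1$ is a power of $u$, and
\begin{equation}\label{eq:ends}
\langle\beta\rangle=([\beta_0]1)\cdot[\beta_1]\,\langle\beta'\rangle .
\end{equation}

\subsection{States and the puncture}

A \emph{segment of height $\ell$} is a segment of $L_\ell$ of positive length, whose lower end (the \emph{foot}) has integer abscissa and whose upper end (the \emph{tip}) has integer ordinate. We identify segments that differ by a lattice translation along $L_\ell$. To \emph{prolong} a segment is to move its tip by $(a,b)$.

A \emph{state} $\bs$ of height $\ell$ is a list $S_1,\dots,S_p$ of such segments, with distinct \emph{colors} $c_1,\dots,c_p$ in $\{1,\dots,N\}$. The other colors are \emph{idle}. Let $\nu(\bs)$ be the total number of lifts of the puncture that lie on the segments.

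A state defines two parallel braids $\beta^-(\bs)$ and $\beta^+(\bs)$. Choose small numbers $\varepsilon_1>\dots>\varepsilon_p$, all negative for $\beta^-$ and all positive for $\beta^+$. Move $S_i$ to level $\ell-\frac12+\varepsilon_i$, keeping the ordinate of its tip and shifting the abscissa of its foot by $\xi_{c_i}$. One point travels along each segment, from the tip to the foot. One point rests at $(\xi_c,0)$ for each idle color $c$. The $\xi_c$ are always taken much smaller than the other small quantities.

We write $\langle\bs\rangle^\pm\coloneqq\langle\beta^\pm(\bs)\rangle$. For the empty state, both values are $\bG1$.

\begin{lemma}\label{lem:wall}
For $r\in\N^p$, let $\bs+r$ be obtained from $\bs$ by prolonging each $S_i$ exactly $r_i$ times. Then
\[
\langle\bs\rangle^-=t^{\nu(\bs)}\sum_{r\in\N^p}\kappa^{-(r_1+\dots+r_p)}\,h_{r_1}[Y]\cdots h_{r_p}[Y]\,\langle\bs+r\rangle^+ .
\]
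\end{lemma}

\begin{proof}
Expand $\bG_P$ in \eqref{eq:bracket} into monomials in $W(P)$. A monomial adds a number of turns to each strand, along its own level circle. Now increase all the $\varepsilon_i$ together, until they are positive. The strands stay on distinct circles, and each added turn of a moving strand crosses the puncture once. By Lemma~\ref{lem:functor}, we gain the factor $t^{\nu(\bs)}$, and the variable $w$ of each moving strand is replaced by $tw$. By \eqref{eq:tau}, this substitution multiplies $\bG_P$ by $\sum_rh_r[Y](w/\kappa)^r$ for each moving strand. Multiplication by $w$ prolongs the corresponding segment.
\end{proof}

\subsection{Crossing a level of lattice points}

\begin{definition}\label{def:move}
A \emph{move} turns a state of height $\ell$ into a state of height $\ell+1$, as follows. Place the segments on $L_\ell$ from left to right, far apart. Slide them up to $L_{\ell+1}$, with the feet moving vertically and the tips horizontally. On the way they meet lattice points of level $\ell$, which we treat from left to right. At each point, let $c$ be the current color of the segment, and let $J$ be the current set of idle colors.
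\begin{enumerate}
\item If the segment shrinks to the point, delete it. The weight is $u^{\#\{i\in J\mid i>c\}}$.
\item If the point is its tip only, nothing changes. The weight is $u^{\#J}$.
\item If the point is its foot only, either keep the color, with weight $x_c$, or replace it by some $c'\in J$ with $c'>c$, with weight $(u-u^{-1})\,u^{\#\{i\in J\mid c<i<c'\}}x_{c'}$.
\item If the point is interior, either pass it, with weight $1$, or cut the segment there. After a cut, the left piece keeps the color $c$ and the right piece receives some $c'\in J$. The weight is $(u-u^{-1})\,u^{\#\{i\in J\mid i<c'\}}x_{c'}$.
\end{enumerate}
The weight $\wt$ of the move is the product of these weights.
\end{definition}

\begin{lemma}\label{lem:level}
We have $\langle\bs\rangle^+=\sum\wt(\bs\to\bs')\,\langle\bs'\rangle^-$, summed over all moves that start from $\bs$.
\end{lemma}

\begin{proof}
Decrease the slope of the line carrying the segments very slightly. They now project to disjoint embedded arcs in $\mathcal{A}$, whose levels decrease from each arc to the next, as in $\beta^+(\bs)$. Translate the line upwards until it is just below $L_{\ell+1}$. Everything stays in $\mathcal{A}$, and the lattice points are met one at a time, from left to right.

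As long as no arc meets a resting point, the old braid is $\beta_1\beta'\beta_0$. Here $\beta_0$ moves the tips to the left, $\beta'$ is the new braid, and $\beta_1$ moves the feet back down. We apply \eqref{eq:ends}. The feet stay on their vertical lines, so they only contribute $x_c$ when the foot of color $c$ crosses the horizontal cut. As $\delta<\frac1{2a}$, this happens exactly once for each foot that leaves a lattice point. The tips all move at the same speed, so they overtake only resting points. We let them pass just below these points, which contributes $u$ each time. An arc runs South-West from its tip, so it meets no resting point in the process.

This proves rule (2). In rule (1), the tip overtakes the resting points to the right of $\xi_c$, and the arc then becomes the resting point of color $c$.

In rule (4), the arc must be moved from below all the resting points to above them. We do so from right to left, using $T_i=T_i^{-1}+(u-u^{-1})$ at each point. If we always take the first term, the segment has passed. Suppose instead that we first take the second term at the point of color $c'$. The crossing there is removed: the moving point stops at $(\xi_{c'},0)$, and the resting point travels along the rest of the arc. So the arc is cut in two. The right piece passes above the resting points to its right and has its foot at $\xi_{c'}$, so it can slide up freely. The tip of the left piece still has to overtake the resting points of color $i<c'$. This gives the stated weight.

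In rule (3), the arc meets only the resting points of color greater than $c$, and we resolve them in the same way. After a cut at $c'$, the left piece runs from $\xi_{c'}$ to $\xi_c$, below the resting points in between. It shrinks to the resting point of color $c$, and contributes $u$ for each of them.

At the end, the levels of the arcs still decrease from left to right. Straightening the arcs gives $\beta^-(\bs')$.
\end{proof}

\subsection{The initial states}

Let $\alpha=(\alpha_1,\dots,\alpha_p)\vDash d$, and let $\bc=(c_1,\dots,c_p)$ be distinct colors. Let $\bs(\alpha,\bc)$ be the state of height $1$ whose $i$-th segment has color $c_i$, foot on $x=0$, and tip on $y=\alpha_ib$. Let $\iota_i$ be the number of colors smaller than $c_i$ and different from $c_1,\dots,c_{i-1}$. In agreement with rule (4), we set
\[
\wt(\bc)\coloneqq\prod_{i=1}^p(u-u^{-1})\,u^{\iota_i}x_{c_i}.
\]
Below, $F[(q-1)W]$ denotes the polynomial $F[(q-1)X_N]$ evaluated at $W_1,\dots,W_N$.

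\begin{lemma}\label{lem:initial}
We have $(-1)^du^p\,C_\alpha[(q-1)W]\,\bG1=\sum_{\bc}\wt(\bc)\,\langle\bs(\alpha,\bc)\rangle^-$.
\end{lemma}

\begin{proof}
Let $A_c\coloneqq\prod_{i\ne c}(x_c-u^2x_i)/(x_c-x_i)$. By partial fractions,
\[
\Exp[z(1-u^2)X_N]=u^{2N}+(1-u^2)\sum_c\frac{A_c}{1-zx_c}.
\]
Since $u^2=1/q$, it follows that $(\mathbf{C}_iF)[(1-u^2)X_N]$ is $(-u^2)^{i-1}(1-u^2)$ times
\[
\sum_cA_c\,x_c^i\,F[(1-u^2)(X_N-x_c)]
=\sum_cu^{c-1}T_{c-1}\cdots T_1\Bigl(x_1^i\,F[(1-u^2)(X_N-x_1)]\Bigr).
\]
This equality is the usual formula for the Hecke symmetrization of a polynomial that is symmetric in $x_2,\dots,x_N$. We iterate it and apply Lemma~\ref{lem:central}. Using $q-1=q(1-u^2)$ and $1-u^2=-u(u-u^{-1})$, we get
\[
(-1)^du^p\,C_\alpha[(q-1)W]\,1=(u-u^{-1})^p\sum_{\bc}u^{\iota_1+\dots+\iota_p}\,B_1\cdots B_p\,W_1^{\alpha_1}\cdots W_p^{\alpha_p}\,1,
\]
where $B_i\coloneqq T_{i+\iota_i-1}\cdots T_i$.

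In the braid $B_1\cdots B_p$, each point $i\le p$ ends at $(\xi_{c_i},0)$, and passes above the points of larger index that it overtakes. We can therefore realize this braid by raising the first $p$ points to the heights of the feet in $\beta^-(\bs(\alpha,\bc))$, moving all points horizontally, and lowering the first $p$ points vertically. The last motion contributes $x_{c_1}\cdots x_{c_p}$. Everything before it, including the loops $W_i^{\alpha_i}$, is a parallel braid. Comparing endpoints, this parallel braid is homotopic to $\beta^-(\bs(\alpha,\bc))\beta_0$, where $\beta_0$ is a horizontal motion without overtaking. We conclude by applying $\bG$ and using \eqref{eq:ends}.
\end{proof}

\section{Computing the dinv}\label{sec:dinv}

For $\alpha\vDash d$, consider the symmetric function in $X$ and $Y$
\[
\mathcal{R}_\alpha[X]\coloneqq\sum_{k\ge0}\ \sum_{\substack{(\pi,r)\in\LRD((d+k)a,\,(d+k)b)^{\uparrow k}\\ \comp(\pi,r)=\alpha}}
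h_r[Y]\,q^{\dinv(\pi)}t^{\area(\pi,r)}x^\pi .
\]
The goal of this section is the following factorization.

\begin{theorem}\label{thm:sweep}
We have $(-\kappa)^{-d}\,C_\alpha[(q-1)W]\,\bG1=\mathcal{R}_\alpha[(q-1)X_N]\cdot\bG1$.
\end{theorem}

A \emph{history} starts from a state $\bs(\alpha,\bc)$, and alternately prolongs segments and makes a move, until the state is empty. A move lowers the total width of a nonempty state by at least $\frac1{2b}$. Hence there are finitely many histories with a given number of prolongations.

A \emph{coloring} of a path assigns a color $w_i\in\{1,\dots,N\}$ to each vertical step, so that attacking steps have different colors and the colors increase weakly up each column. Let $\eta(w)$ be the number of vertical steps that directly follow a vertical step of the same color.

We order the vertices of a path by level, and by position along the path within each level, and write $<$ for this order. The vertices of positive level fall into four sets $\NE$, $\EE$, $\NN$, $\EN$, according to the steps before and after them.

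\begin{lemma}\label{lem:histories}
The histories with $k$ prolongations are in bijection with the triples $(\pi,r,w)$, where $\pi$ is an unlabeled path of size $(d+k)a\times(d+k)b$, $r$ is a rise-decoration with $\comp(\pi,r)=\alpha$, and $w$ is a coloring. The applications of rules (1), (2), (3) and the cuts correspond to $\NE$, $\EE$, $\NN$, $\EN$, and they occur in the order $<$. The sum of $\nu(\bs)$ over the states, each taken before it is prolonged, is $\area(\pi,r)$.
\end{lemma}

\begin{proof}
We first ignore the colors. If there are no prolongations, the feet and the tips trace out a path, and the states are its lists of chords. Every path with composition $\alpha$ arises exactly once in this way.

In general, call \emph{type} of a segment its class up to prolongation. The segments into which a move turns a given segment are its \emph{children}. A segment and its cuts can be recovered from its type and its children: slide the children down to level $\ell$, join them end to end, and continue down to $L_\ell$. This works whatever the lengths of the children are. Prolonging one child prolongs the parent once.

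So a history is described by an ordered forest of types, together with the number $r(\sigma)$ of prolongations at each node. Replacing $r$ by $0$, and recovering the segments from the leaves down, gives the chords of a path $\pi$. By induction from the leaves, the segment at the node $\sigma$ in the original history, before it is prolonged, is the chord $\sigma$ shortened $\sum_{\sigma'\succeq\sigma}r(\sigma')$ times. The only constraints are that these segments have positive length, and that the roots are the segments prescribed by $\alpha$. By Remark~\ref{rmk:chords}, this means that $r$ is a rise-decoration with $\comp(\pi,r)=\alpha$. The sequence of events depends only on the forest, so it is that of $\pi$.

Each whole square between $\pi$ and the diagonal contains one lift of the puncture, and these are exactly the lifts that lie on chords. Shortening a segment once removes one lift. A decoration of height $\ell$ shortens one chord of each height $1,\dots,\ell$. This proves the statement about the area.

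Finally, give each vertical step the color of the foot that traces it. Two vertical steps are being traced at a common time exactly when one attacks the other. So the choices allowed in Definition~\ref{def:move} are exactly the colorings.
\end{proof}

For a vertex $z$ of positive level, let $L(z)$ and $R(z)$ count the other segments that are present at the event $z$, to its left and to its right respectively. Set $K(z)\coloneqq L(z)+R(z)$.

\begin{lemma}\label{lem:cdinv}
We have $2\,\cdinv(\pi)=\sum_{\EE}K-\sum_{\NN}K-\#\EN$.
\end{lemma}

\begin{proof}
Let $i^-<i^+$ be the endpoints of a step $i$. Say that $i$ \emph{spans} $z$ if $i^-<z<i^+$. Then $R(z)$ counts the vertical steps after $z$ that span it, and $L(z)$ counts the horizontal steps before $z$ that span it.

Take a vertical step $i$ and an earlier horizontal step $j$. The pair is in $D_+$ when $i^-<j^-$ and $j^+<i^+$. It is in $D_-$ when $j^-\le i^-$ and $i^+<j^+$. Considering the cases $i^-<j^-$ and $j^-\le i^-$ separately, we see that its contribution to $\cdinv$ is
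\[
\chi(i\text{ spans }j^-)-\chi(j\text{ spans }i^+).
\]
No later vertical step spans a vertex of level $0$. Therefore
\begin{equation}\label{eq:cdinv}
\cdinv(\pi)=\sum_{\EE\cup\EN}R-\sum_{\NN\cup\NE}L .
\end{equation}

At each moment of the sweep, count the pairs of segments in which the foot of the right one reaches its next vertex before the foot of the left one does. Add the same count for the tips, and call the total $\Psi$. It is $0$ for the initial state and for the empty state.

All vertical steps change the level by the same amount, so a foot that has just left a vertex is the last to reach its next one. The same holds for tips. Hence $\Psi$ changes by $R-L$ at a vertex in $\NN\cup\EE$, and by $-2L$ at a vertex in $\NE$. At a vertex in $\EN$, the new foot belongs to the right piece and adds $R$, while the new tip belongs to the left piece and adds $R+1$. Thus
\[
0=\sum_{\NN\cup\EE}(R-L)-2\sum_{\NE}L+\sum_{\EN}(2R+1).
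\]
Subtracting this from twice \eqref{eq:cdinv} gives the claim.
\end{proof}

\begin{lemma}\label{lem:llt}
If $\pi$ has $n$ vertical steps, then
\[
\sum_{\text{colorings }w}(1-q)^{n-\eta(w)}q^{\tdinv(\pi,w)}x^w=(-1)^n\,\LLT_\pi[(q-1)X_N].
\]
\end{lemma}

\begin{proof}
We use a formula of Carlsson and Mellit \cite[Section~3]{CM18}. Let $\Gamma$ be a graph on a totally ordered set of size $n$, such that the vertices weakly between the ends of any edge form a clique. Let $\chi_\Gamma\coloneqq\sum_wq^{\operatorname{asc}(w)}x^w$, where $w$ ranges over all functions to the positive integers and $\operatorname{asc}(w)$ counts the edges along which $w$ increases. Then $\chi_\Gamma[(q-1)X]$ equals $(q-1)^n$ times the same sum over the functions that differ at the two ends of every edge.

Order the vertical steps by $(v_i,i)$, and let $\Gamma$ be the graph of attacks. Let $U$ be the set of pairs $(i,i+1)$ of consecutive vertical steps. For such a pair, $i+1$ is the first step beyond those attacked by $i$. So $\Gamma\cup S$ satisfies the hypothesis for every $S\subseteq U$. Since $\chi(w_i<w_{i+1})=(q^{\chi(w_i<w_{i+1})}-1)/(q-1)$, we have
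\[
\LLT_\pi=(q-1)^{-\#U}\sum_{S\subseteq U}(-1)^{\#U-\#S}\chi_{\Gamma\cup S}.
\]
Apply the formula to each term, and sum over $S$ for a fixed $w$. A pair in $U$ contributes $q-1$, $-1$, or $0$, according as $w_i$ is smaller than, equal to, or larger than $w_{i+1}$. Only the colorings survive, with coefficient $(q-1)^{n-\eta(w)}(-1)^{\eta(w)}q^{\tdinv(\pi,w)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
We apply Lemma~\ref{lem:initial}, and then Lemmas~\ref{lem:wall} and~\ref{lem:level} alternately. By Lemma~\ref{lem:histories}, we obtain
\begin{equation}\label{eq:expanded}
(-1)^du^p\,C_\alpha[(q-1)W]\,\bG1=\sum_{(\pi,r,w)}\kappa^{-|r|}\,h_r[Y]\,t^{\area(\pi,r)}\,\wt(\pi,w)\cdot\bG1,
\end{equation}
where $\wt(\pi,w)$ is the product of $\wt(\bc)$ and of the weights of the moves. It remains to compute this product. Let $\pi$ have size $m\times n$.

For a vertical step $i$, let $\lambda_i$ count the steps that attack $i$ and have a smaller color. Let $\mu_i$ count the steps that are attacked by $i$ and have a larger color. Set
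\[
b_i\coloneqq w_i-\lambda_i,\qquad d_i\coloneqq N-w_i-\mu_i,\qquad\text{so that}\qquad\sum_i(b_i+d_i)=nN-2\,\tdinv(\pi,w).
\]
The steps that attack $i$ are those being traced when $i$ starts. The steps attacked by $i$ are those being traced when $i$ ends. Since $u-u^{-1}=u(1-q)$, the weights can be rewritten as follows, apart from the factors $x_c$.
\begin{itemize}
\item A vertical step $i$ that starts a column gives $(1-q)u^{b_i}$.
\item A vertical step $i$ that ends a column gives $u^{d_i}$.
\item A vertex $z\in\EE$ gives $u^{N-1-K(z)}$.
\item A vertex $z\in\NN$ between the steps $i$ and $i+1$ gives $u^{d_i+b_{i+1}-N+K(z)}$, multiplied by $1-q$ if $w_i<w_{i+1}$.
\end{itemize}
For the last item, note that $\mu_i+\lambda_{i+1}$ is $K(z)$ plus the number of non-idle colors strictly between $w_i$ and $w_{i+1}$.

The path has $p+\#\EN$ vertices in $\NE$. Hence $\#\NN=n-p-\#\EN$ and $\#\EE=m-p-\#\EN$. The total exponent of $u$ is therefore
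\[
(N-1)m+p-2\,\tdinv+\#\EN+\sum_{\NN}K-\sum_{\EE}K=(N-1)m+p-2(\tdinv+\cdinv),
\]
by Lemma~\ref{lem:cdinv}. Now Lemma~\ref{lem:llt} gives
\[
\sum_w\wt(\pi,w)=u^p\,(-1)^nu^{(N-1)m}\,q^{\cdinv(\pi)}\,\LLT_\pi[(q-1)X_N].
\]
We have $(-1)^nu^{(N-1)m}=\kappa^{d+|r|}$. Substituting in \eqref{eq:expanded} and dividing by $u^p\kappa^d$ completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

To return from braids to the elliptic Hall algebra, we only need the case without decorations.

\begin{theorem}[Compositional rational shuffle theorem \cite{Mel21}]\label{thm:mellit}
For $\alpha\vDash d$,
\[
\Phi_{a,b}(C_\alpha)=\sum_{\substack{\pi\in\LRD(da,db)\\ \comp(\pi,0)=\alpha}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $Y=0$ we have $\bG=1$. So Theorems~\ref{thm:sweep} and~\ref{thm:mellit} show that
\begin{equation}\label{eq:dictionary}
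(-\kappa)^{-\deg F}\,F[(q-1)W]\,1=\Phi_{a,b}(F)[(q-1)X_N]
\end{equation}
for $F=C_\alpha$. By linearity, this holds for every homogeneous $F$. Since $(q-1)/M=-1/(1-t)$, we have
\[
\bG=\sum_{k\ge0}\kappa^{-k}\,h_k\!\left[\frac{(q-1)WY}{M}\right]=\sum_{k\ge0}(-\kappa)^{-k}E_k[(q-1)W],
\]
where $E_k$ is the term of degree $k$ of $E$. Thus \eqref{eq:dictionary} turns Theorem~\ref{thm:sweep} into the identity
\begin{equation}\label{eq:master}
\Phi_{a,b}(E\,C_\alpha)=\mathcal{R}_\alpha\cdot\Phi_{a,b}(E),
\end{equation}
evaluated at $(q-1)X_N$. The number $N$ is arbitrary and the substitution $X\mapsto(q-1)X$ is invertible, so \eqref{eq:master} holds for symmetric functions. Divide by $\Phi_{a,b}(E)$, pair with $f[Y]$, and use \eqref{eq:quotient}.
\end{proof}

We turn to decorated falls. We take the set $\LRD(m+j,n+j)_{\ast j}$ of labeled paths with $j$ decorated falls, and its dinv, from \cite[Section~3]{IPP25}. Such a path has a vertical area word $v$, indexed by its $m$ non-decorated horizontal steps, and its area is $\sum_i\lfloor v_i\rfloor$. Rises, rise-decorations, and $\area(\pi,r)$ were defined in terms of this word alone, so they make sense here as well. This defines the set $\LRD(m+j,n+j)^{\uparrow k}_{\ast j}$.

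\begin{proposition}[{\cite[Sections~4 and~5]{IPP25}}]\label{prop:falls}
For every word $v$,
\[
s^\perp_{(m-1)^j}\sum_{\tilde\pi}q^{\dinv(\tilde\pi)}x^{\tilde\pi}=\sum_{\pi}q^{\dinv(\pi)}x^\pi,
\]
where $\tilde\pi\in\LRD(m,n+jm)$ and $\pi\in\LRD(m+j,n+j)_{\ast j}$ range over the paths with vertical area word $v$.
\end{proposition}

In \cite{IPP25} the identity is stated after summing over $v$, but the proof applies to each $v$ separately. The sum on the left is a multiple of a single LLT polynomial, so their expansion of the skewing operator applies to it. Their bijection $\psi$ preserves the vertical area word \cite[Lemma~4.11]{IPP25}. Their involution changes only the labels of the falls, and its fixed point has the required dinv \cite[Proposition~4.15 and Theorem~5.1]{IPP25}.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Apply Theorem~\ref{thm:main} to the coprime pair $(a,b+ja)$, and sum over $\alpha\vDash d$. The paths that occur have size $m'\times(n'+jm')$. The factor $\sum_r\langle f,h_r\rangle\,t^{\area(\tilde\pi,r)}$ depends only on the vertical area word of $\tilde\pi$. So we may apply Proposition~\ref{prop:falls} to one word at a time.
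\end{proof}

\section{Links with the existing literature}\label{sec:links}

\subsection{The classical Theta operators}

Let $a=b=1$ and $f=e_k$. By Remark~\ref{rmk:square}, the right-hand side of Theorem~\ref{thm:main} is the one that \cite{DM22} identifies with $\Theta_{e_k}\nabla C_\alpha$. The functions $\nabla C_\alpha$ span $\Lambda$ in positive degree, and both operators kill the constants when $k>0$. We obtain the following identity, which is closely related to the five-term relation of Garsia and Mellit \cite{GM19}.

\begin{proposition}
For every $k\in\N$, we have $\Theta^{1,1}_{e_k}=\Theta_{e_k}$.
\end{proposition}

For other $f$ the two operators may differ, because $f\mapsto\Theta_f^{a,b}$ is not multiplicative. For instance,
\[
\Theta^{1,1}_{e_1^2}e_1=s_{21}+(2+q+t)s_{111},\qquad\Theta_{e_1}^2e_1=s_{21}+(1+q+t)s_{111}.
\]

\subsection{Positivity and symmetry}

Definition~\ref{def:theta} has denominators in $q$ and $t$, so even the polynomiality in the next statement is not apparent from it.

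\begin{corollary}
If $f$ is a nonnegative integer combination of monomial symmetric functions, then the Schur coefficients of $\Theta_f^{a,b}\Phi_{a,b}(C_\alpha)$ lie in $\N[q,t]$. Moreover, for every $f$, the combinatorial side of Theorem~\ref{thm:double} is symmetric in $q$ and $t$.
\end{corollary}

\begin{proof}
The number $\langle f,h_r\rangle$ is a monomial coefficient of $f$. We have $\area(\pi,r)\ge0$ by Lemma~\ref{lem:histories}, the usual dinv is nonnegative, and LLT polynomials are Schur positive. For the last claim, both $E$ and $\Phi_{a,b}$ are unchanged when $q$ and $t$ are exchanged.
\end{proof}

The denominator $\Phi_{a,b}(E)$ has been studied on its own. For $b=1$ it is, up to $Y\mapsto-Y$, the series $\sum_k\nabla^ae_k[XY/M]$ expanded by Carlsson and Mellit \cite{CM20}. Logarithms of series of this kind appear in the conjectures of Hausel, Mereb, and Wong on wild character varieties \cite{HMW19}. For general $b$, a formula for $\Phi_{a,b}(e_1^k)$ was proved by Kim and Oh \cite{KO26}. Since $\partial E/\partial p_1[Y]=-e_1E/M$, the case $\alpha=(1)$ of \eqref{eq:master} gives a positive formula, finite in each degree, for a derivative of the logarithm:
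\[
-M\,\frac{\partial}{\partial p_1[Y]}\log\Phi_{a,b}(E)=\mathcal{R}_{(1)} .
\]

\subsection{Open questions}

In the square case, $\Theta_{e_k}\nabla e_n$ also counts paths with decorated valleys, and a product of two Theta operators has a positive formula \cite{BGLQZ26}. We do not know an analog of either result for $\Theta_{e_k}^{a,b}$. We also do not know whether Theorem~\ref{thm:main} has a version for the paths of \cite{IPPV23,QZ26}, which may cross the diagonal.

\end{document}
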